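\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Semipositivity without relative generation]
{Semipositivity theorems for semi-log-canonical pairs without relative generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

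\begin{document}

\begin{abstract}
We show that the direct images of the relative log pluricanonical sheaves of a generically semi-log-canonical pair over a curve are nef in every degree. No generation or positivity assumption is made on the fibers. We also find the exact condition on the generic fiber under which this conclusion holds. Over bases of any dimension, we obtain effective vanishing and weak positivity theorems. For a projective locally stable family over a normal quasi-projective variety, the direct images are locally free and weakly positive over the whole base. This fails over a nodal curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujino \cite{fujino} proved the projectivity of complete moduli spaces of stable varieties by establishing semipositivity theorems for semi-log-canonical pairs. In degrees $m\geq 2$, these theorems assume that a multiple of the log canonical divisor is Cartier and generated over the base (see \cite[Theorems 1.7, 1.10, and 1.11]{fujino}). Our first aim is to remove this assumption.

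An equidimensional variety is called {\em demi-normal} if it is $S_2$ and normal crossing in codimension one. Divisors on such a variety are assumed to have no components in its singular locus.

\begin{thm}[Semipositivity theorem]\label{thm-nef}
Let $f:X\to C$ be a proper morphism from a demi-normal variety to a smooth projective curve such that each irreducible component of $X$ dominates $C$. Let $\Delta$ be an effective $\mathbb Q$-divisor on $X$ such that $(X,\Delta)$ is semi-log-canonical over a non-empty open subset of $C$. Then
$$f_*\cO_X(mK_{X/C}+\lfloor m\Delta\rfloor)$$
is nef for every $m\geq 1$.
\end{thm}

One cannot reduce Theorem \ref{thm-nef} to the $f$-generated case by passing to a good minimal model. The canonical ring of a normal crossing surface of general type need not even be finitely generated (see \cite{kollar-two}).

The remaining hypothesis can be weakened to a necessary and sufficient one. Let $X_\eta$ be the generic fiber. We call a rational $m$-canonical form on $X_\eta$ {\em logarithmic} if its poles on every resolution of $X_\eta$ have order at most $m$.

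\begin{thm}[Criterion for semipositivity]\label{thm-criterion}
Let $f:X\to C$ be a proper morphism from a demi-normal variety to a smooth projective curve such that each irreducible component of $X$ dominates $C$. Let $D$ be an effective Weil divisor on $X$ and fix $m\geq 1$. By a {\em model} we mean any $f':(X',D')\to C$ with the same properties that is isomorphic to $(X,D)$ over a non-empty open subset of $C$. The following are equivalent.
\begin{itemize}
\item[(a)] Every element of $H^0(X_\eta,\cO(mK_{X_\eta}+D_\eta))$ is logarithmic.
\item[(b)] $f'_*\cO_{X'}(mK_{X'/C}+D')$ is nef for every model.
\item[(c)] The degrees of the sheaves in {\em (b)} are bounded from below.
\end{itemize}
\end{thm}

Theorem \ref{thm-nef} extends to bases of any dimension.

\begin{thm}[Weak positivity theorem I]\label{thm-wp}
Let $f:X\to Y$ be a proper morphism from a demi-normal variety to a smooth projective variety of dimension $d$ such that each irreducible component of $X$ dominates $Y$. Let $\Delta$ be an effective $\mathbb Q$-divisor such that $(X,\Delta)$ is semi-log-canonical over a non-empty open subset of $Y$. Let $A$ be an ample divisor on $Y$ with $|A|$ free, let $m\geq 1$, and put $\cE=f_*\cO_X(mK_{X/Y}+\lfloor m\Delta\rfloor)$. Then, for every $r\geq 1$,
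$$(\cE^{\otimes r})^{**}\otimes \cO_Y\bigl(m(K_Y+(d+1)A)\bigr)$$
is generated by global sections at the generic point of $Y$, and on every open set over which $f:(X,\Delta)\to Y$ is locally stable. In particular, $\cE$ is weakly positive.
\end{thm}

The bases that occur in moduli problems are often singular and not complete. For locally stable families (see Section \ref{sec3}), we can allow both.

\begin{thm}[Weak positivity theorem II]\label{thm-ls}
Let $f:(X,\Delta)\to S$ be a proper locally stable family over a normal variety. Let $m\geq 1$ and let $D$ be a Weil divisor with $0\leq D\leq m\Delta$, for example $D=\lfloor m\Delta\rfloor$. Put $\cE=f_*\cO_X(mK_{X/S}+D)$.
\begin{itemize}
\item[(1)] $\cE$ is locally free and commutes with dominant base changes $T\to S$ with $T$ normal.
\item[(2)] $\cE$ is nef.
\item[(3)] If $f$ is projective and $S$ is quasi-projective, then $\cE$ is weakly positive over all of $S$.
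\end{itemize}
\end{thm}

Local freeness and nefness both fail when $S$ is a nodal curve (see Example \ref{ex}). The positivity statements above come from a vanishing theorem, of which the following is the most useful case.

\begin{thm}[Effective vanishing theorem]\label{thm-van}
Let $(X,\Delta)$ be a complete semi-log-canonical pair and let $f:X\to Y$ be any morphism to a projective variety of dimension $d$. Let $A$ be an ample Cartier divisor on $Y$ with $|A|$ free. Let $m\geq 1$ and let $D$ be a Weil divisor with $0\leq D\leq m\Delta$. Then
$$f_*\cO_X(mK_X+D)\otimes\cO_Y(lA)$$
has no higher cohomology for $l>(m-1)(d+1)$, and is globally generated for $l\geq m(d+1)$.
\end{thm}

Let $\mathcal M^{slc}$ be the functor obtained from the moduli functor $\mathcal M^{stable}$ of \cite[Section 3]{fujino} by dropping the ampleness of the canonical divisor. Then \cite[Theorem 1.2]{fujino} extends as follows.

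\begin{cor}[Semipositivity of $\mathcal M^{slc}$]\label{cor-functor}
The functor $\mathcal M^{slc}$ is semipositive in the sense of Koll\'ar \cite{kollar}, with $m_0=1$. That is, $f_*\omega^{[m]}_{X/C}$ is nef for every smooth projective curve $C$, every $(f:X\to C)\in\mathcal M^{slc}(C)$, and every $m\geq 1$.
\end{cor}

Over a smooth base, we also have a Koll\'ar type vanishing theorem.

\begin{cor}\label{cor-kollar}
In Theorem \ref{thm-ls}, assume that $S$ is smooth and projective. Then $H^i(S,\cE^{\otimes r}\otimes\cO_S(K_S+A))=0$ for every ample divisor $A$ and all $i,r\geq 1$.
\end{cor}

\begin{say}[Comments]
For normal $X$, weak positivity without any assumption on the fibers goes back to Viehweg \cite{viehweg1} and Campana \cite{campana} (see also \cite{fujino-weak} and \cite{dm}). Effective vanishing for log canonical pairs is due to Popa and Schnell \cite{ps}. For semi-log-canonical pairs, Fujino proved Theorem \ref{thm-van} when $D=m\Delta$ and $\cO_X(m(K_X+\Delta))$ is invertible and $f$-generated (see \cite[Corollary 3.3]{fujino-new}). He points out there that the generation hypothesis makes his theorem much weaker than its log canonical counterpart.

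For stable families over a normal projective base, Codogni, Patakfalvi, and Tasin \cite[Theorem 1.1]{cpt} proved the nefness of $f_*\cO_X(mK_{X/S}+\lfloor m\Delta\rfloor)$ when the base is a curve, where worse special fibers are allowed, and when this sheaf commutes with base change, as it does if $m\Delta$ is integral. Theorem \ref{thm-ls} removes both the ampleness and the base change condition.

Local freeness and nefness for weakly semistable morphisms with good minimal models were proved in \cite{fujino-direct}. See \cite{ft} for adjoint bundles in the K\"ahler setting, and \cite{mz} for the minimal model program of locally stable families with normal generic fiber. Weak positivity over the whole of a non-complete base was proved by Viehweg \cite[Chapter 6]{viehweg2} and, for kawamata log terminal fibers, by Jiang \cite{jiang}. They assume relative semi-ampleness, but they allow non-normal bases, so their theorems are not contained in ours.
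\end{say}

\begin{rem}
We borrow several ideas. Taking a root of a general section, and the fiber product trick, are from \cite{viehweg1}. Adjusting the boundary along the fixed part is from \cite{campana}, and the regularity argument is from \cite{ps}. We follow \cite{fujino} in using Koll\'ar's double cover together with \cite{bvp}, and \cite{fujino-direct} and \cite{fujino-new} in deducing nefness from effective generation.

The difficulty in the non-normal case is that the relative base locus may contain components of $X$ and of its double locus. We therefore work with a larger class of sheaves, defined by bounds on pole orders along all divisorial valuations. Such a sheaf is independent of the choice of compactification. This allows us to delete the zero locus of a general section, together with the components and double divisors it contains, and to compactify what remains (see Proposition \ref{prop-key}).
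\end{rem}

The paper is organized as follows. Section \ref{sec2} introduces these sheaves. Section \ref{sec3} recalls what we need about locally stable families. The theorems are proved in Section \ref{sec4} and the corollaries in Section \ref{sec5}.

The ground field is $\mathbb C$. A {\em variety} is a reduced separated scheme of finite type. Smooth or normal base spaces are irreducible. For singularities of pairs we follow \cite{kollar-book}, except that $a(v;X,\Delta)$ denotes the {\em log} discrepancy, computed on the normalization with the conductor added to the boundary.

\section{Preliminaries}\label{sec2}

\begin{defn}[Nef and weakly positive sheaves]
A coherent sheaf $\cE$ on a variety $S$ is {\em nef} if, for every morphism $h$ from a smooth projective curve to $S$, all invertible quotients of $h^*\cE$ have non-negative degree. Let $S$ be normal and quasi-projective, with an ample line bundle $\mathcal A$. A torsion-free sheaf $\cE$ is {\em weakly positive over} a dense open set $U$ if for every $\alpha\geq1$ there is $\beta\geq1$ such that $(S^{\alpha\beta}\cE)^{**}\otimes\mathcal A^\beta$ is generated over $U$ by its global sections. This is independent of $\mathcal A$. We call $\cE$ {\em weakly positive} if such a $U$ exists.
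\end{defn}

\begin{lem}\label{lem-nef}
Let $\cE$ be a locally free sheaf and $\mathcal B$ a line bundle on a smooth projective curve. If $\cE^{\otimes r}\otimes\mathcal B$ is generically generated for all $r\geq 1$, then $\cE$ is nef.
\end{lem}
\begin{proof}
An invertible quotient $\mathcal Q$ of $\cE$ satisfies $r\deg\mathcal Q+\deg\mathcal B\geq 0$ for all $r$.
\end{proof}

\begin{say}[Pluricanonical forms]\label{say-forms}
Let $W$ be demi-normal. A {\em node} of $W$ is a singular point of codimension one. Its {\em branches} are the one or two prime divisors over it on the normalization. An {\em $m$-form} on $W$ is a rational section of $\omega_W^{\otimes m}$ that is regular at all nodes. It may vanish identically on some components.

A {\em divisor over $W$} is a divisorial valuation $v$ of the function field of a component of $W$. It need not have a center on $W$. For a rational section $\sigma$ of $\omega_W^{\otimes m}$, we write $\ord_v\sigma\in\mathbb Z\cup\{\infty\}$ for its order as a pluricanonical form on a smooth model on which $v$ is a prime divisor.

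At a node $p$, a generator of $\omega_W$ has simple poles along the branches, and the conductor is the maximal ideal. Hence:
\begin{itemize}
\item[(N1)] if $\sigma$ generates $\omega_W^{\otimes m}$ at $p$, then it has order $-m$ along each branch;
\item[(N2)] $\sigma$ is regular and vanishes at $p$ if and only if it has order $>-m$ along each branch.
\end{itemize}
If $(W,\Delta)$ is semi-log-canonical, $D\leq m\Delta$, and $\sigma$ is a section of $\cO_W(mK_W+D)$, then
\begin{equation}\label{eq-disc}
\ord_v\sigma\geq m\bigl(a(v;W,\Delta)-1\bigr)\geq -m
\end{equation}
for every $v$ with a center on $W$.
\end{say}

\begin{defn}[Sheaves of forms with bounded poles]
Let $\varphi:W\to Y$ be a morphism from a demi-normal variety to a projective variety. Every divisor $v$ over $W$ has a center $c(v)$ on $Y$, which we regard as a point of the scheme $Y$. Let $b$ be a $\mathbb Z$-valued function on the set of divisors over $W$. We define an $\cO_Y$-module $\cF_m(W,b)$ as follows. Its sections over an open set $U$ are the $m$-forms $\sigma$ on $\varphi^{-1}(U)$ such that
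$$\ord_v\sigma\geq -b(v)\quad\text{whenever } c(v)\in U.$$
We call $b$ {\em admissible} if $0\leq b\leq m$ and $b$ vanishes on all but finitely many prime divisors of one, and hence of every, complete normal birational model of $W$.
\end{defn}

\begin{lem}\label{lem-coh}
If $b$ is admissible, then $\cF_m(W,b)$ is coherent.
\end{lem}
\begin{proof}
Take a smooth projective, possibly disconnected, birational model $T$ of $W$ with a morphism $\psi:T\to Y$. We may assume that a reduced simple normal crossing divisor $\Sigma$ contains all prime divisors of $T$ on which $b>0$. Then $\cF_m(W,b)$ is a subsheaf of $\mathcal T=\psi_*\cO_T(m(K_T+\Sigma))$. By \eqref{eq-disc}, local sections of $\mathcal T$ satisfy $\ord_v\geq -m$. They satisfy $\ord_v\geq 0$ unless the center of $v$ on $T$ is a stratum of $\Sigma$.

Let $y_1,\dots,y_n\in Y$ be the images of the generic points of these strata and of the nodes of $W$. Then $\cF_m(W,b)$ consists of the sections of $\mathcal T$ whose germs at the $y_j$ lie in certain submodules $M_j\subset\mathcal T_{y_j}$. If $c(v)=y_j$, then $v(\mathfrak m_{y_j})\geq 1$. Together with (N2), this gives $\mathfrak m_{y_j}^m\mathcal T_{y_j}\subset M_j$. Thus $\mathcal T_{y_j}/M_j$ is supported at the closed point of $\Spec\cO_{Y,y_j}$. Let $\mathcal Q_j$ be its direct image on $Y$, which is quasi-coherent. Then $\cF_m(W,b)$ is the kernel of $\mathcal T\to\bigoplus_j\mathcal Q_j$.
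\end{proof}

\begin{say}[A rounding function]
Fix $m\geq 1$. For $\gamma\in\mathbb Q$, we put
$$\rho(\gamma)=\lceil (m-1)\gamma\rceil\quad\text{if }\gamma\neq 1,\qquad \rho(1)=m.$$
The following properties are immediate.
\begin{itemize}
\item[(R1)] $\rho(\gamma)-(m-1)\gamma$ lies in $[0,1]$, and equals $1$ exactly when $\gamma=1$.
\item[(R2)] If $b\in\{0,\dots,m\}$ and $\gamma\leq b/m$, then $\rho(\gamma)\leq b$. If $\gamma<1$, then $\rho(\gamma)<m$.
\item[(R3)] $\rho(c/m)\geq c$ for every integer $c\leq m$, and $\rho(\gamma)=0$ for $-1/m\leq\gamma\leq 0$.
\end{itemize}
\end{say}

Pole bounds given by $\rho$ can be checked on a single model.

\begin{lem}\label{lem-inv}
Let $T$ be a smooth variety and $\Gamma$ a $\mathbb Q$-divisor with simple normal crossing support. Put $\gamma_v=1-a(v;T,\Gamma)$. If an $m$-form $\sigma$ satisfies $\ord_P\sigma\geq-\rho(\gamma_P)$ for all prime divisors $P$ on $T$, then $\ord_v\sigma\geq-\rho(\gamma_v)$ for all $v$ with a center on $T$.
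\end{lem}
\begin{proof}
We may assume that $T$ is irreducible and $\sigma\ne0$. Put $\Theta=\sum_P\rho(\gamma_P)P-(m-1)\Gamma$. By (R1), $\Theta$ is a boundary supported on $\Supp\Gamma$ with $\lfloor\Theta\rfloor=\Gamma^{=1}$. By assumption, $\dv\sigma+(m-1)\Gamma+\Theta\geq 0$. Pulling back this divisor, we get
$$\ord_v\sigma+(m-1)\gamma_v+1\geq a(v;T,\Theta)\geq 0.$$
If $a(v;T,\Theta)>0$, then $\ord_v\sigma\geq-\lceil(m-1)\gamma_v\rceil\geq-\rho(\gamma_v)$ because $\ord_v\sigma$ is an integer. Otherwise the center of $v$ is a stratum of $\Gamma^{=1}$, and $\Gamma=\Theta$ near its generic point. Then $\gamma_v=1$ and $\ord_v\sigma\geq -m=-\rho(1)$.
\end{proof}

\begin{say}[Simple normal crossing pairs]
A pair $(Z,\Theta)$ is {\em simple normal crossing} if, Zariski locally, $Z=(x_1\cdots x_p=0)$ in a smooth variety with coordinates $x_1,\dots,x_p,y_1,\dots,y_q$ and $\Theta=\sum_i\alpha_i(y_i=0)|_Z$. We use the following known results.

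(i) (\cite[5.23]{kollar-book}). After removing a closed subset of codimension $\geq 2$, a demi-normal variety $W$ has an \'etale double cover that is a simple normal crossing variety. Its normalization consists of two copies of the normalization of $W$.

(ii) (\cite[Main theorem]{bvp}). Let $B$ be a reduced divisor on a demi-normal variety $W$. There is a composite of blow-ups $Z\to W$, which is an isomorphism over the simple normal crossing locus of $(W,B)$, such that $(Z,\Sigma)$ is a simple normal crossing pair. Here $\Sigma$ is the union of the exceptional locus and the strict transform of $B$.

(iii) (\cite[Theorem 1.1]{fujino-van}, see also \cite[Theorem 3.1]{fujino-new}). Let $(Z,\Theta)$ be a projective simple normal crossing pair, where $\Theta$ is a $\mathbb Q$-divisor with coefficients in $[0,1]$. Let $g:Z\to Y$ be a morphism to a projective variety. If $L$ is Cartier and $L-(K_Z+\Theta)\sim_{\mathbb Q}g^*H$ for an ample $\mathbb Q$-divisor $H$, then $H^i(Y,g_*\cO_Z(L))=0$ for $i>0$.

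(iv) (\cite[Tag 09NN]{stacks}). Finitely many points of codimension $\leq1$ on a separated Noetherian scheme lie in a common affine open set.
\label{say-known}
\end{say}

\begin{lem}\label{lem-norm}
Let $W$ be a demi-normal dense open subset of a variety $W_1$, and let $W_2\to W_1$ be the normalization of $W_1$ in $W$. Then $W_2$ is demi-normal, finite over $W_1$, and contains $W$, and all its nodes lie in $W$.
\end{lem}
\begin{proof}
Finiteness holds because $W_2$ is dominated by the normalization of $W_1$. At a codimension one point outside $W$, the local ring of $W_2$ is integrally closed in its total ring of fractions, so it is regular. A rational function that is regular in codimension one on an open subset of $W_2$ is integral there and regular at the points of $W$. Hence it is regular, and so $W_2$ is $S_2$.
\end{proof}

\begin{lem}\label{lem-model}
Let $W$ be an equidimensional quasi-projective simple normal crossing variety with a morphism to a projective variety $Y$. Then there is a projective simple normal crossing pair $(Z,\Sigma)$ over $Y$, with $\Sigma$ reduced, such that $W$ is a dense open subset of $Z$, all nodes of $Z$ lie in $W$, and $\Sigma$ contains every prime divisor disjoint from $W$.
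\end{lem}
\begin{proof}
Apply Lemma \ref{lem-norm} to a projective compactification of $W$ over $Y$. Then apply \ref{say-known} (ii) to $W_2$ and the divisorial part of $W_2\setminus W$. No node of $Z$ lies on $\Sigma$, so $Z\to W_2$ is an isomorphism at every node of $Z$.
\end{proof}

\section{A quick review of locally stable families}\label{sec3}

\begin{defn}[{see \cite[Definition--Theorem 4.7]{kollar-fam}}]
Let $f:X\to S$ be a flat proper morphism of varieties of pure relative dimension with demi-normal fibers. Let $\Delta$ be an effective relative Mumford $\mathbb Q$-divisor. In particular, $\Supp\Delta$ contains no generic point and no node of any fiber. We call $f:(X,\Delta)\to S$ {\em locally stable} if $K_{X/S}+\Delta$ is $\mathbb Q$-Cartier and all fibers $(X_s,\Delta_s)$ are semi-log-canonical. It is {\em stable} if, in addition, $K_{X/S}+\Delta$ is $f$-ample.
\end{defn}

\begin{say}[Basic properties]\label{say-ls}
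We need the following facts.

(i) Local stability is preserved by base change, and by fiber products over $S$ (see \cite[Chapter 4]{kollar-fam} and \cite[Lemma 2.13]{fujino-new}). If $K_{X/S}+\Delta$ is $\mathbb Q$-Cartier, then having a semi-log-canonical fiber is an open condition on $S$ (see \cite[Chapter 4]{kollar-fam}).

(ii) If $f$ is locally stable and $S$ is smooth, then $(X,\Delta+f^*H)$ is semi-log-canonical for every smooth, possibly empty, divisor $H$ on $S$ (see \cite[4.54 and 4.55]{kollar-fam}).

(iii) Marked stable pairs with fixed dimension, volume, and coefficients form a proper Deligne--Mumford stack (see \cite[Chapter 8]{kollar-fam} and \cite[Section 6]{kp}). This stack has a finite cover by a scheme (see \cite[Th\'eor\`eme 16.6]{lmb}). Hence a stable family over a normal variety $U$ becomes, over some finite normal cover $U'\to U$, the pull-back of a stable family over a complete variety.
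\end{say}

\begin{say}[Notation]\label{say-notation}
In the situation of Theorem \ref{thm-ls}, fix $k\geq 1$ such that $km(K_{X/S}+\Delta)$ is Cartier, and let $\cL$ be the corresponding line bundle. Let $V=H^0(X_\eta,\cO(mK_{X_\eta}+D_\eta))$ be the generic stalk of $\cE$. If $\sigma\in V$, then $\sigma^k$ is a section of $\cL$ on $X_\eta$.

All components of $\Delta$ dominate $S$. For a dominant morphism $T\to S$ with $T$ normal, let $D_T$ be the closure in $X_T$ of the pull-back of $D_\eta$. Then $0\leq D_T\leq m\Delta_T$. We define $\cE_T$ and $V_T=V\otimes_{\mathbb C(S)}\mathbb C(T)$ accordingly. The base change statement in Theorem \ref{thm-ls} (1) means that $\cE_T$ is the pull-back of $\cE$.
\end{say}

\begin{lem}\label{lem-lattice}
An element $\sigma\in V$ is a section of $\cE$ over an open set $U$ if and only if $\sigma\in\cE_t$ for all codimension one points $t\in U$. For such a point $t$, with uniformizer $u$ and local generator $\theta$ of $\omega_S$, the following are equivalent.
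\begin{itemize}
\item[(a)] $\sigma\in\cE_t$.
\item[(b)] $\sigma^k\in(f_*\cL)_t$.
\item[(c)] $\ord_v\bigl(\sigma\cdot(\theta/u)^m\bigr)\geq -m$ for all divisors $v$ over $X$ with center $t$ on $S$.
\end{itemize}
In particular, $\cE_t\subset V$ is determined by $(X_\eta,D_\eta)$ and $\cO_{S,t}$.
\end{lem}
\begin{proof}
The variety $X$ is $S_2$. Its codimension one points outside $X_\eta$ are the generic points of the fibers $X_t$ over codimension one points $t$. There $f$ is smooth and $\Delta=0$. This proves the first statement and (a)$\Leftrightarrow$(b). Taking for $v$ the components of the reduced fiber $X_t$ gives (c)$\Rightarrow$(a). The converse follows from \ref{say-ls} (ii) and \eqref{eq-disc}, applied to $\Delta+f^*(u=0)$.
\end{proof}

\section{Proof of theorems}\label{sec4}

The following proposition is the main step.

\begin{prop}\label{prop-key}
Let $\varphi:W\to Y$ be a morphism from a demi-normal variety to a projective variety, let $b$ be admissible, and put $\cF=\cF_m(W,b)$. Assume that $\cF^{\otimes n}\otimes\cO_Y(N)$ is globally generated for some $n\geq 1$ and some Cartier divisor $N$. Let $L$ be a Cartier divisor such that $L-\frac{m-1}{mn}N$ is ample. Then $H^i(Y,\cF\otimes\cO_Y(L))=0$ for $i>0$.
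\end{prop}
\begin{proof}
We may assume that $\cF\neq0$. In Step \ref{step1}, we use a general section to define a sheaf $\cF'$. In Step \ref{step2}, we identify it with $\cF$. In Step \ref{step3}, we prove the vanishing for $\cF'$.
\setcounter{step}{0}

\begin{step}\label{step1}
Let $T$ be a smooth projective birational model of the union of those components of $W$ on which some local section of $\cF$ is non-zero. We may assume that $\varphi$ induces a morphism $\psi:T\to Y$. By Lemma \ref{lem-coh}, after blowing up we may also assume that the image of $\psi^*\cF$ in the sheaf of rational $m$-canonical forms is $\cO_T(mK_T+M)$, where $M$ is a divisor with simple normal crossing support. The coefficients of $M$ are integers $\leq m$.

Let $s$ be a general global section of $\cF^{\otimes n}\otimes\cO_Y(N)$. It defines a general member $H$ of a free linear system in $|n(mK_T+M)+\psi^*N|$. By Bertini's theorem, $H$ is smooth, has no common component with $M$, and $H+\Supp M$ is simple normal crossing.

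We regard $s$ as a rational section of $\omega_W^{\otimes mn}\otimes\varphi^*\cO_Y(N)$. It is regular at the nodes. Let $W'\subset W$ be a quasi-projective open set on which $s$ generates this sheaf, and which contains all generic points and nodes at which $s$ does not vanish (see \ref{say-known} (iv)). Then $W'$ is birational to $T$. For a divisor $v$ over $W'$, we put
$$\gamma_v=-\frac{\ord_v s}{mn},\qquad b'(v)=\rho(\gamma_v),$$
where $\ord_vs$ is computed by trivializing $N$ at $c(v)$. We have
\begin{equation}\label{eq-gamma}
\gamma_v=1-a(v;T,\Gamma_T),\qquad \Gamma_T=\frac1mM-\frac1{mn}H.
\end{equation}
We set $\cF'=\cF_m(W',b')$.
\end{step}

\begin{step}\label{step2}
We claim that restriction to $W'$ identifies $\cF$ with $\cF'$.

Let $\sigma\in\cF(U)$. It vanishes on the components of $W$ that do not meet $W'$. On $\psi^{-1}(U)$, it is a section of $\cO_T(mK_T+M)$. By \eqref{eq-gamma} and (R3), we have $\ord_P\sigma\geq-\rho(\gamma_P)$ for every prime divisor $P$ of $\psi^{-1}(U)$. Hence $\sigma\in\cF'(U)$ by Lemma \ref{lem-inv}.

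Conversely, let $\sigma\in\cF'(U)$, and extend it by zero to the other components of $W$. Locally on $Y$, the section $s$ is a sum of products of $n$ sections of $\cF$. Thus $\gamma_v\leq b(v)/m$, and so $b'(v)\leq b(v)$ by (R2). It remains to show that $\sigma$ is regular at every node $p\in\varphi^{-1}(U)\setminus W'$. The section $s$ vanishes at $p$. Let $v$ be a branch of $p$. If its component does not meet $W'$, then $\ord_v\sigma=\infty$. Otherwise $\gamma_v<1$ by (N2), so $\ord_v\sigma>-m$ by (R2). Therefore $\sigma$ is regular at $p$ by (N2).
\end{step}

\begin{step}\label{step3}
Removing a closed subset of codimension $\geq2$ from $W'$ does not change $\cF'$. So we can take a double cover $\widetilde W\to W'$ as in \ref{say-known} (i). We use the same letters for the pull-backs of $s$ and $b'$. Then $\cF'$ is the invariant part of $\cF_m(\widetilde W,b')$, and hence a direct summand of it.

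Let $g:(Z,\Sigma)\to Y$ be a compactification of $\widetilde W$ as in Lemma \ref{lem-model}. The rational section $s$ of the line bundle $\omega_Z^{\otimes mn}\otimes g^*\cO_Y(N)$ is a generator at every point of codimension $\leq1$ outside $\Sigma$. This includes all nodes. Put $\Gamma=-\frac1{mn}\dv(s)$, so that
$$mn(K_Z+\Gamma)+g^*N\sim 0.$$
Locally, write $Z=(x_1\cdots x_p=0)$ and $\Sigma=(y_1\cdots y_q=0)|_Z$. On each component $(x_j=0)$, the section $s$ is a generator times a Laurent monomial in the $y_i$. Restricting to $(x_j=x_{j'}=0)$ shows that the exponents do not depend on $j$. Hence $\Gamma$ is locally of the form $\sum_i\alpha_i(y_i=0)|_Z$. It follows that
$$G=\sum_{P\subset\Sigma}\rho(\gamma_P)P$$
is Cartier, and that $(Z,\Theta)$ is a simple normal crossing pair for $\Theta=G-(m-1)\Gamma$. The coefficients of $\Theta$ lie in $[0,1]$ by (R1).

We claim that
$$\cF_m(\widetilde W,b')=g_*\cO_Z(mK_Z+G).$$
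The inclusion $\subset$ holds because $Z$ is $S_2$ and its nodes lie in $\widetilde W$. For the other inclusion, consider the normalization of $Z$ with the sum of the conductor and the pull-back of $\Gamma$. This divisor has simple normal crossing support, and its log discrepancies are the numbers $1-\gamma_v$. A section of $\cO_Z(mK_Z+G)$ has order $\geq -m=-\rho(1)$ along the conductor, and order $\geq-\rho(\gamma_P)$ along every other prime divisor $P$. So Lemma \ref{lem-inv} gives the claim.

Finally, we have
\begin{align*}
mK_Z+G+g^*L-(K_Z+\Theta)&=(m-1)(K_Z+\Gamma)+g^*L\\
&\sim_{\mathbb Q}g^*\Bigl(L-\frac{m-1}{mn}N\Bigr).
\end{align*}
By \ref{say-known} (iii), $\cF_m(\widetilde W,b')\otimes\cO_Y(L)$ has no higher cohomology.
\end{step}
The same is then true of its direct summand $\cF\otimes\cO_Y(L)$.
\end{proof}

We now apply the argument of Popa and Schnell \cite{ps}.

\begin{prop}\label{prop-reg}
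Let $\cF=\cF_m(W,b)$ with $b$ admissible. Let $d=\dim Y$, and let $A$ be an ample Cartier divisor on $Y$ with $|A|$ free. Then $\cF\otimes\cO_Y(lA)$ has no higher cohomology for $l>(m-1)(d+1)$, and is globally generated for $l\geq m(d+1)$.
\end{prop}
\begin{proof}
Let $l_0\geq0$ be the smallest integer such that $\cF\otimes\cO_Y(l_0A)$ is globally generated. By Proposition \ref{prop-key} with $n=1$, the sheaf $\cF\otimes\cO_Y(lA)$ has no higher cohomology for $l>\frac{m-1}ml_0$. By Castelnuovo--Mumford regularity, it is globally generated for $l>\frac{m-1}ml_0+d$. Hence $l_0\leq\frac{m-1}ml_0+d+1$, that is, $l_0\leq m(d+1)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-van}]
If $v$ is a prime divisor of the smooth locus of $X$, let $b(v)$ be its coefficient in $D$. For all other $v$, put $b(v)=m$. Then $b$ is admissible, and $\cF_m(X,b)=f_*\cO_X(mK_X+D)$ by \eqref{eq-disc}. We conclude by Proposition \ref{prop-reg}.
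\end{proof}

\begin{say}[Fiber products]\label{say-prod}
Let $Y$ be a smooth projective variety of dimension $d$ and let $Y^0\subset Y$ be a dense open set. Let $f:X\to Y^0$ be a proper morphism from a demi-normal variety whose components all dominate $Y^0$. Let $D$ be an effective Weil divisor on $X$. We put $\cE=f_*\cO_X(mK_{X/Y^0}+D)$ and denote its generic stalk by $V$.

The $r$-fold product $X_\eta^r$ over $\mathbb C(Y)$ is demi-normal. Let $D_\eta^{(r)}$ be the sum of the pull-backs of $D_\eta$. The K\"unneth formula, applied outside codimension two, gives
$$H^0\bigl(X_\eta^r,\cO(mK_{X_\eta^r}+D_\eta^{(r)})\bigr)=V^{\otimes r}.$$
We spread out $X^r_\eta$ to a demi-normal variety $W_r\to Y$ whose components and nodes all dominate $Y$. We call a divisor $v$ over $W_r$ {\em vertical} if $c(v)\neq\eta$. We define $b_r$ by the following rules.
\begin{itemize}
\item If $v$ is vertical, then $b_r(v)=0$.
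\item If $v$ is a prime divisor of the smooth locus of $X_\eta^r$, then $b_r(v)$ is the minimum of $m$ and its coefficient in $D_\eta^{(r)}$.
\item Otherwise $b_r(v)=m$.
\end{itemize}
This function is admissible. We put
$$\cG_r=\cF_m(W_r,b_r)\otimes\cO_Y(-mK_Y).$$
It is a subsheaf of the constant sheaf $V^{\otimes r}$. If $A$ is ample and $|A|$ is free, then Proposition \ref{prop-reg} shows that
\begin{equation}\label{eq-gg}
\cG_r\otimes\cO_Y\bigl(m(K_Y+(d+1)A)\bigr)\text{ is globally generated for all } r.
\end{equation}
\end{say}

\begin{lem}\label{lem-prod}
In the situation of \ref{say-prod}, the following hold.
\begin{itemize}
\item[(1)] $\cG_r|_{Y^0}\subset(\cE^{\otimes r})^{**}$.
\item[(2)] If all elements of $V$ are logarithmic, then this inclusion is generically an equality.
\item[(3)] Let $U\subset Y^0$ be an open set on which $\cE$ is locally free. Assume that, over $U$, there is a divisor $\Delta$ such that $D\leq m\Delta$ and $(X,\Delta)$ is locally stable. Then $\cG_r|_U=\cE^{\otimes r}|_U$.
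\end{itemize}
\end{lem}
\begin{proof}
(1) It is enough to show that $\cG_{r,y}\subset\cE_y^{\otimes r}$ for every codimension one point $y\in Y^0$. Put $R=\cO_{Y,y}$. By \ref{say-known} (iv), the normalization of $X_R$ has a dense regular affine open subset $Z$ that contains all generic points of the closed fiber, and whose generic fiber lies in the smooth locus of $X_\eta\setminus\Supp D_\eta$. Put
$$M=H^0(Z,\omega_{Z/R}^{\otimes m}),\qquad \Lambda=V\cap M\subset M\otimes_R\mathbb C(Y).$$
Elements of $\Lambda$ are regular at all codimension one points of $X_R$; at the nodes in the closed fiber, this follows from (N2). Hence $\Lambda\subset\cE_y$.

The product $Z^r$ over $R$ is reduced, Gorenstein, and flat over $R$, and $H^0(Z^r,\omega_{Z^r/R}^{\otimes m})=M^{\otimes r}$. Let $\sigma\in\cG_{r,y}$. It is regular on the generic fiber of $Z^r$. By the definition of $b_r$, it has no poles along the vertical prime divisors of the normalization of $Z^r$. The relative canonical sheaf of this normalization is $\mathfrak c\cdot\omega_{Z^r/R}$, where $\mathfrak c\subset\cO_{Z^r}$ is the conductor. So $\sigma$ lies in $\mathfrak c^m\cdot\omega_{Z^r/R}^{\otimes m}$ in codimension one. Therefore $\sigma\in M^{\otimes r}\cap V^{\otimes r}$.

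The $R$-modules $\Lambda$ and $M/\Lambda$ are torsion-free, hence flat. So $M^{\otimes r}/\Lambda^{\otimes r}$ is flat. Since $\Lambda$ spans $V$, we get $M^{\otimes r}\cap V^{\otimes r}=\Lambda^{\otimes r}\subset\cE_y^{\otimes r}$.

(2) There is a resolution $T$ of $X_\eta$ with a reduced simple normal crossing divisor $\Sigma$ such that $V\subset H^0(T,\cO_T(m(K_T+\Sigma)))$. Extend $(T,\Sigma)$ to a proper log smooth family over a small open set of $Y$. Any element of $V^{\otimes r}$ extends, after shrinking this open set, to an $m$-canonical form with logarithmic poles on the $r$-fold fiber product. This product is again log smooth over the base. So its log discrepancies are $\geq0$, and are $\geq1$ for vertical divisors. By \eqref{eq-disc}, all the bounds $b_r$ are satisfied.

(3) By (1), we only need to show that a product $\sigma=\sigma_1\otimes\dots\otimes\sigma_r$ of local sections of $\cE|_U$ lies in $\cG_r$. The fiber product $f^{(r)}:(X_U^r,\Delta^{(r)})\to U$ is locally stable. Let $\theta$ be a local generator of $\omega_Y$. Then $\sigma\theta^m$ is a section of $\cO(mK_{X^r_U}+D^{(r)})$, where $D^{(r)}\leq m\Delta^{(r)}$ is the closure of $D_\eta^{(r)}$. The bounds for non-vertical $v$ follow from \eqref{eq-disc}. If $v$ is vertical, take a smooth divisor $H$ through $c(v)$ in a neighborhood of this point. By \ref{say-ls} (ii),
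$$a(v;X_U^r,\Delta^{(r)})\geq v\bigl((f^{(r)})^*H\bigr)\geq1.$$
Hence $\ord_v(\sigma\theta^m)\geq0$ by \eqref{eq-disc}.
\end{proof}

We prove Theorem \ref{thm-criterion} before Theorem \ref{thm-nef}, which is a special case of it.

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Condition (a) depends only on the generic fiber. So (a) implies (b) by \eqref{eq-gg}, Lemma \ref{lem-prod} (1) and (2), and Lemma \ref{lem-nef}. Clearly (b) implies (c).

Assume that (a) fails, and put $\cE=f_*\cO_X(mK_{X/C}+D)$. Then there are a rational section $\sigma$ of $\cE$, a resolution $T$ of a component of $X$, and a prime divisor $P\subset T$ dominating $C$, such that $e=\ord_P\sigma\leq-m-1$. Let $t\in C$ be a general point with local coordinate $u$. Then $\sigma\in\cE_t$, and $X$ is smooth and $D=0$ at the generic points of $X_t$. Moreover, at a generic point of $P\cap T_t$, the divisor $P+T_t$ is simple normal crossing and $\dv(\sigma\,du^m)=eP$.

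For $j\geq1$, let $w$ be the monomial valuation at this point with $w(P)=j$ and $w(u)=1$. It has log discrepancy $j+1$ over $T$, so
$$\ord_w(\sigma\,du^m)=j(e+m)\leq-j.$$
The center of $w$ on $X$ lies in $X_t$ and has codimension $\geq2$ in $X$. After finitely many blow-ups of its successive centers, $w$ becomes a prime divisor (see \cite[Lemma 2.45]{km}). Let $X'$ be the normalization of the resulting variety in $X\setminus X_t$, and let $D'$ be the strict transform of $D$. By Lemma \ref{lem-norm}, this is a model, and $X'$ is smooth at the generic point of $w$.

Put $\cE'=f'_*\cO_{X'}(mK_{X'/C}+D')$. Since $X'\to X$ is an isomorphism over all codimension one points of $X$, we have $\cE'\subset\cE$, with equality outside $t$. On the other hand, $u^i\sigma\notin\cE'_t$ for $i<j$. Therefore $\deg\cE'\leq\deg\cE-j$. Since $j$ is arbitrary, (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nef}]
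By \eqref{eq-disc}, condition (a) of Theorem \ref{thm-criterion} holds for $D=\lfloor m\Delta\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ls}]
We use the notation of \ref{say-notation} and may assume that $V\neq0$. We first record a special case.
\begin{itemize}
\item[($*$)] If $T\to S$ is dominant, $T$ is smooth and quasi-projective, and $\cE_T$ is locally free, then $\cE_T$ is nef.
\end{itemize}
To see this, apply \eqref{eq-gg} and Lemma \ref{lem-prod} (3) to a smooth projective compactification of $T$. We get a line bundle $\mathcal B$ such that $\cE_T^{\otimes r}\otimes\mathcal B$ is globally generated for all $r$. Now use Lemma \ref{lem-nef}.
\setcounter{step}{0}

\begin{step}
We embed $\cE$ locally in a trivial bundle, compatibly with base change.

Assertion (1) is \'etale local on $S$. Let $s\in S$ be a closed point. Since $X_s$ is reduced, there are distinct smooth points $x_1,\dots,x_N$ of $X_s\setminus\Supp\Delta$ such that no non-zero section of $\cL|_{X_s}$ vanishes at all of them. After replacing $S$ with a connected affine \'etale neighborhood of $s$, we can extend these points to disjoint sections $p_1,\dots,p_N$ of $f$ that lie in the smooth locus of $f$ and avoid $\Supp\Delta$. We also trivialize each $p_i^*\omega_{X/S}$. The kernel of $\cL\to\bigoplus_i\cL|_{p_i(S)}$ is flat over $S$. By semicontinuity, we may therefore assume that
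\begin{equation}\label{eq-inj}
H^0(X_t,\cL|_{X_t})\to\bigoplus_i\cL|_{p_i(t)}
\end{equation}
is injective for every field-valued point $t$ of $S$.

Let $T\to S$ be dominant with $T$ normal. Evaluation along the $p_i$ defines a linear map $\mathrm{ev}:V_T\to\mathbb C(T)^N$. It is injective, as we see by applying \eqref{eq-inj} to $\sigma^k$. We claim that
\begin{equation}\label{eq-sat}
\cE_T=V_T\cap\cO_T^N.
\end{equation}
The inclusion $\subset$ is clear. Conversely, let $t\in T$ be a codimension one point with uniformizer $u$, and assume that $\mathrm{ev}(\sigma)\in\cO_{T,t}^N$. Let $j\geq0$ be minimal such that $u^j\sigma^k$ is a section of $\cL_T$ over $\cO_{T,t}$. If $j>0$, then its restriction to $X_t$ is non-zero by minimality. But its values at the $p_i(t)$ are the residue classes of $u^j\mathrm{ev}(\sigma)_i^k$, which are zero. This contradicts \eqref{eq-inj}. So $j=0$, and \eqref{eq-sat} follows from Lemma \ref{lem-lattice}.
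\end{step}

\begin{step}
We prove (1) and (2).

The subspace $V\subset\mathbb C(S)^N$ defines a rational map from $S$ to a Grassmannian $\mathrm{Gr}$. Let $\mathcal S\subset\cO^N_{\mathrm{Gr}}$ be the tautological subbundle. Let $S_1\subset S\times\mathrm{Gr}$ be the closure of the graph, let $T\to S_1$ be a projective resolution, and let $h:T\to\mathrm{Gr}$ be the projection. By \eqref{eq-sat}, we have $\cE_T=h^*\mathcal S$. So $h^*\mathcal S$ is nef by ($*$). Since $\det\mathcal S^*$ is ample, $h$ contracts every complete curve in $T$. Hence no fiber of $S_1\to S$ contains a curve.

Thus $S_1\to S$ is finite and birational. It is an isomorphism because $S$ is normal. In other words, $S\to\mathrm{Gr}$ is a morphism. By \eqref{eq-sat}, $\cE_T$ is the pull-back of $\mathcal S$ for every dominant $T\to S$ with $T$ normal, including $T=S$. This proves (1).

We return to the original $S$. By Chow's lemma and resolution, there is a proper birational morphism $T\to S$ with $T$ smooth and quasi-projective. The pull-back of $\cE$ to $T$ is nef by (1) and ($*$). Every complete curve in $S$ is dominated by a complete curve in $T$, so (2) follows.
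\end{step}

\begin{step}
We prove (3).

Take a normal projective compactification $\widehat S$ of $S$ with an ample Cartier divisor $A$. We denote its pull-backs by $A$ as well. Fix a closed point $s\in S$. Choose a sufficiently $f$-ample line bundle and a general member $H_s$ of its linear system on $X_s$. Then $(X_s,\Delta_s+H_s)$ is stable, and $H_s$ lifts to a divisor $H$ over a neighborhood $U$ of $s$. By \ref{say-ls} (i), after shrinking $U$, the family $(X_U,\Delta+H)\to U$ is stable.

Take $U'\to U$ as in \ref{say-ls} (iii). Let $\widehat T$ be the normalization of $\widehat S$ in $\mathbb C(U')$, and let $g:T\to S$ be its part over $S$. There is a normalized blow-up $\overline T\to\widehat T$, with center disjoint from $U'$, such that the stable family over $U'$ extends to a stable family over $\overline T$. We apply (1) and (2) to this family and the closure of $D_{U'}$. We obtain a nef locally free sheaf $\overline\cE$ on $\overline T$ with generic stalk $V_T$. The morphism $\overline T\to\widehat T$ is an isomorphism over the codimension one points of $T$. At these points, $\overline\cE$ coincides with $\cE_T=g^*\cE$ by the last statement of Lemma \ref{lem-lattice}.

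There are an integer $c\geq1$ and an effective Cartier divisor $Q$ on $\overline T$, disjoint from $U'$, such that $cA-Q$ is ample. Since $\overline\cE$ is nef, for every $\alpha$ there is $\beta$ such that
$$S^{\alpha c\beta}(\overline\cE)\otimes\cO_{\overline T}\bigl(\beta(cA-Q)\bigr)$$
is globally generated (see \cite[Proposition 2.9]{viehweg2}). Its sections define sections of $S^{\alpha c\beta}(g^*\cE)\otimes\cO_T(c\beta A)$ in codimension one, and hence on all of the normal variety $T$. They generate this sheaf over $U'=g^{-1}(U)$. So $g^*\cE$ is weakly positive over $g^{-1}(U)$.

The morphism $g$ is finite, and the trace map splits $\cO_S\to g_*\cO_T$ because $S$ is normal. Weak positivity descends along such morphisms (see \cite[Lemma 2.15]{viehweg2}). Therefore $\cE$ is weakly positive over $U$.
\end{step}
Finitely many such sets $U$ cover $S$. For each $\alpha$, we take a common multiple of the corresponding integers $\beta$. This gives (3).
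\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
We use \ref{say-prod} with $Y^0=Y$ and $D=\lfloor m\Delta\rfloor$. By \eqref{eq-disc} and Lemma \ref{lem-prod}, the inclusion $\cG_r\subset(\cE^{\otimes r})^{**}$ is an equality at the generic point. By Theorem \ref{thm-ls} (1) and Lemma \ref{lem-prod} (3), it is an equality on every open set over which the family is locally stable. The generation statement follows from \eqref{eq-gg}. By generic flatness and generic smoothness on a log resolution, the family is locally stable over some non-empty open set. Since $(S^r\cE)^{**}$ is a direct summand of $(\cE^{\otimes r})^{**}$ and the twist is independent of $r$, the sheaf $\cE$ is weakly positive over this set.
\end{proof}

The last item of this section shows that the normality of $S$ in Theorem \ref{thm-ls} cannot be weakened to demi-normality.

\begin{ex}\label{ex}
Let $X\to\mathbb A^1$ be the blow-up of $\mathbb P^2\times\mathbb A^1$ along the sections $(1:0:0)$, $(0:1:0)$, and $(1:1:t)$. Let $h$ be the class of a line and $e$ the sum of the three exceptional divisors. For $t=0$, the three points lie on a line, whose strict transform is $\ell\sim h-e$.

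We have $h^0(X_t,5h-2e)=12$ for all $t$. Indeed, for $t=0$ the curve $\ell$ is a fixed component, and the residual system $|4h-e|$ is free of dimension $11$. Let $Q\in|4h-e|$ be a general member on $X_0$. Then the simple normal crossing divisor $\ell+Q$ extends to a divisor $\Delta\sim5h-2e$ on $X$. The family $(X,\Delta)$ is locally stable over a neighborhood $B$ of $0$. For $\cL=\cO_X(2(K_{X/\mathbb A^1}+\Delta))\simeq\cO_X(4h-2e)$, we have
$$h^0(X_t,\cL)=6\quad(t\neq0),\qquad h^0(X_0,\cL)=h^0(X_0,3h-e)=7.$$
So there is a non-zero linear form $\lambda$ on $H^0(X_0,\cL)$ that kills all sections which extend to a neighborhood of $X_0$.

Let $S$ be the nodal curve obtained by attaching $\mathbb P^1$ to $B$ at $0$. Let $f:(X_S,\Delta_S)\to S$ be the pull-back of the family by the retraction $S\to B$. It is projective and locally stable. A local section of $\cE=f_*\cL_S$ is a pair $(\sigma,\sigma')$ of sections over $B$ and over $\mathbb P^1$ that agree on $X_0$. The map $(\sigma,\sigma')\mapsto\lambda(\sigma')$ sends $\cE$ onto the ideal sheaf $\cO_{\mathbb P^1}(-1)$ of the attaching point. Hence $\cE$ is not nef. It has ranks $6$ and $7$ on the two components of $S$, so it is not locally free.
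\end{ex}

\section{Proof of corollaries}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor-functor}]
Let $(f:X\to C)\in\mathcal M^{slc}(C)$. The sheaves $\omega_{X/C}^{[m]}$ are flat over $C$ and commute with base change, so $K_{X/C}$ is $\mathbb Q$-Cartier. Thus $f$ is locally stable, and $X$ is semi-log-canonical by \ref{say-ls} (ii). We apply Theorem \ref{thm-nef} with $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kollar}]
By Theorem \ref{thm-ls} (1) and Lemma \ref{lem-prod} (3), the sheaf $\cF=\cE^{\otimes r}\otimes\cO_S(mK_S)$ is equal to $\cF_m(W_r,b_r)$. By \eqref{eq-gg}, there is a divisor $B$ such that $\cE^{\otimes rn}\otimes\cO_S(B)$ is globally generated for all $n\geq1$. This sheaf is $\cF^{\otimes n}\otimes\cO_S(N)$ with $N=B-mnK_S$. Put $L=A-(m-1)K_S$. Then
$$L-\frac{m-1}{mn}N=A-\frac{m-1}{mn}B$$
is ample for large $n$. By Proposition \ref{prop-key}, the sheaf $\cF\otimes\cO_S(L)=\cE^{\otimes r}\otimes\cO_S(K_S+A)$ has no higher cohomology.
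\end{proof}

\begin{thebibliography}{LMB}

\bibitem[BVP]{bvp} E.~Bierstone, F.~Vera Pacheco, Resolution of singularities of pairs preserving semi-simple normal crossings, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{107} (2013).

\bibitem[C]{campana} F.~Campana, Orbifolds, special varieties and classification theory, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[CPT]{cpt} G.~Codogni, Zs.~Patakfalvi, L.~Tasin, Effective positivity of Hodge bundles and applications, arXiv:2506.10515.

\bibitem[DM]{dm} Y.~Dutta, T.~Murayama, Effective generation and twisted weak positivity of direct images, Algebra Number Theory \textbf{13} (2019).

\bibitem[F1]{fujino-van} O.~Fujino, Vanishing theorems, in: Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. \textbf{70}, 2016.

\bibitem[F2]{fujino-direct} O.~Fujino, Direct images of relative pluricanonical bundles, Algebr. Geom. \textbf{3} (2016); Corrigendum, ibid.

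\bibitem[F3]{fujino-weak} O.~Fujino, Notes on the weak positivity theorems, Adv. Stud. Pure Math. \textbf{75}, 2017.

\bibitem[F4]{fujino} O.~Fujino, Semipositivity theorems for moduli problems, Ann. of Math. (2) \textbf{187} (2018).

\bibitem[F5]{fujino-new} O.~Fujino, Vanishing and semipositivity theorems for semi-log canonical pairs, Publ. Res. Inst. Math. Sci. \textbf{56} (2020); arXiv:1509.00531.

\bibitem[FT]{ft} O.~Fujino, S.~Takayama, Metric nefness of direct image sheaves under weakly semi-stable K\"ahler morphisms, arXiv:2611.10391.

\bibitem[J]{jiang} X.~Jiang, Quasi-projective moduli for polarized klt good minimal models, arXiv:2605.09898.

\bibitem[K1]{kollar} J.~Koll\'ar, Projectivity of complete moduli, J. Differential Geom. \textbf{32} (1990).

\bibitem[K2]{kollar-two} J.~Koll\'ar, Two examples of surfaces with normal crossing singularities, Sci. China Math. \textbf{54} (2011).

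\bibitem[K3]{kollar-book} J.~Koll\'ar, {\em Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[K4]{kollar-fam} J.~Koll\'ar, {\em Families of varieties of general type}, Cambridge Tracts in Math. \textbf{231}, 2023.

\bibitem[KM]{km} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[KP]{kp} S.~J.~Kov\'acs, Zs.~Patakfalvi, Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[LMB]{lmb} G.~Laumon, L.~Moret-Bailly, {\em Champs alg\'ebriques}, Springer, 2000.

\bibitem[MZ]{mz} F.~Meng, Z.~Zhuang, MMP for locally stable families and wall crossing for moduli of stable pairs, arXiv:2311.01319.

\bibitem[PS]{ps} M.~Popa, C.~Schnell, On direct images of pluricanonical bundles, Algebra Number Theory \textbf{8} (2014).

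\bibitem[St]{stacks} The Stacks Project Authors, {\em The Stacks project}.

\bibitem[V1]{viehweg1} E.~Viehweg, Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces, Adv. Stud. Pure Math. \textbf{1}, 1983.

\bibitem[V2]{viehweg2} E.~Viehweg, {\em Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
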